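# Why is the Rees algebra of a module independent of the embedding?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Eisenbud, Huneke and Ulrich on computing the Rees algebra of a module from an arbitrary embedding in a free module. For tensor powers the embedding never matters, because it can be changed one factor at a time. Passing to the $d$-th symmetric power costs a factor of $d!$, and in general no smaller factor will do. The same observation identifies the Rees algebra of any ideal with the classical one.

---

The classical Rees algebra $R[It]$ of an ideal $I$ in a commutative ring $R$ is the image of $\operatorname{Sym}(I)$ in $\operatorname{Sym}(R)=R[t]$. In the same way, each map $g:M\to G$ from an $R$-module to a free module gives a graded algebra
$$
\mathcal R(g)=\operatorname{Sym}(M)/L_g\subset \operatorname{Sym}(G),\qquad L_g=\ker\operatorname{Sym}(g).
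$$
Eisenbud, Huneke and Ulrich [2003] showed that two embeddings of one module can give different algebras, and they removed the choice as follows.

**Definition 0.1.** The *Rees algebra* of $M$ is $\mathcal R(M)=\operatorname{Sym}(M)/\bigcap_f L_f$, with $f$ ranging over the maps from $M$ to free modules.

Their main theorem says that one embedding is often enough. Sædén Ståhl [2014, 2018] has since described $\mathcal R(M)$ by means of coherent functors and divided powers, and Eisenbud [2017] restates the theorem in an account of its computational use. The only proof of it known to us is the original one.

The substantial case is that of a ring without $\mathbb Z$-torsion. There the original proof constructs a versal map $M\to F$, one through which all maps to free modules factor, and arranges that $F=G\oplus H$. It then localizes to choose a basis and inducts on the degree, differentiating in two rounds to pass from the ideal $H\cdot\operatorname{Sym}(F)$ to its square and then to zero. Ideals are treated by a separate induction.

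The purpose of this note is to replace both arguments by one remark: *all embeddings $g$ of $M$ in free modules give the same kernel of $g^{\otimes d}$.* Symmetrizing then shows, for every ring and module, that $d!$ kills the degree $d$ part of the kernel of $\mathcal R(M)\to\mathcal R(g)$. No versal map, differentiation, or base change theorem for $\mathcal R(M)$ is needed. In Section 1 we prove in this way the full form of the theorem, Theorem 1.5 of Eisenbud, Huneke and Ulrich [2003], which includes the following statement.

**Theorem 0.2** (Eisenbud, Huneke and Ulrich). *Let $g$ embed a finitely generated module $M$ over a Noetherian ring $R$ in a free module. Then $\mathcal R(M)\cong\mathcal R(g)$ under each of these hypotheses: $R$ has no $\mathbb Z$-torsion; $R$ is unmixed and generically Gorenstein; $M_Q$ is free for all $Q\in\operatorname{Ass}R$.*

The reduction to associated primes and the short arguments for the Gorenstein and free cases are theirs, and we include them with proofs. The closest antecedent of our remark is the last step in their proof of Theorem 1.4, where linear relations are transferred between two embeddings coefficient by coefficient. Symmetrization is classical.

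In Section 2 we recover their result that analytic spread and reductions can be read from any embedding, whatever the characteristic.

## 1. Tensor Powers

First we show that the factor $d!$ cannot be avoided. The example is an integral version of Example 1.1 of Eisenbud, Huneke and Ulrich [2003], and none of the proofs depends on it.

**Example 1.1.** Fix $d\ge2$. Let $R$ be the quotient of $\mathbb Z[x_1,\dots,x_d,z]$ by all monomials of degree $d+1$ and all terms
$$
(d!/\beta!)\,x^\beta z^j\qquad\text{with } |\beta|+j=d,
$$
where $\beta!=\beta_1!\cdots\beta_d!$. We claim that $z$ and the ideal $(x_1,\dots,x_d)$ have the same annihilator. Because of the multigrading it is enough to test terms $cx^\beta z^j$ with $c\in\mathbb Z$. Terms of degree $d$ lie in both annihilators, and nonzero terms of degree less than $d-1$ lie in neither. A term of degree $d-1$ is killed by $z$ exactly when $d!/\beta!$ divides $c$, and by $x_i$ exactly when $d!/(\beta!(\beta_i+1))$ divides $c$. Some $\beta_i$ is $0$, so the claim follows.

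The ideal $M=Rz$ therefore has an embedding $g:M\to\bigoplus_{i=1}^d Rt_i$ with $g(z)=\sum x_it_i$. The multinomial theorem gives $g(z)^d=0$, whereas $(zt)^d\in R[t]$ has additive order $d!$. So any integer that kills the kernel of $\mathcal R(M)\to\mathcal R(g)$ in degree $d$ is a multiple of $d!$.

Tensor powers show no such dependence on the embedding.

**Lemma 1.2.** *Let $R$ be a ring, and let $f:M\to F$ and $g:M\to G$ be maps to free $R$-modules. If $\ker g\subset\ker f$, then $\ker g^{\otimes d}\subset\ker f^{\otimes d}$ for all $d\geq1$.*

*Proof.* Set $\phi_i=f^{\otimes i}\otimes g^{\otimes(d-i)}$. For $1\le i\le d$, both $\phi_{i-1}$ and $\phi_i$ begin with the map
$$
f^{\otimes(i-1)}\otimes 1_M\otimes g^{\otimes(d-i)}:\ M^{\otimes d}\longrightarrow F^{\otimes(i-1)}\otimes M\otimes G^{\otimes(d-i)}.
$$
Since $F$ and $G$ are free, the target is a direct sum of copies of $M$. One obtains $\phi_{i-1}$ by then applying $g$ to each copy, and $\phi_i$ by applying $f$ to each copy. Hence $\ker\phi_0\subset\ker\phi_1\subset\dots\subset\ker\phi_d$. ∎

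Tensor and symmetric powers are related by the projection $\pi:M^{\otimes d}\to\operatorname{Sym}^d(M)$ and the symmetrization
$$
\sigma:\operatorname{Sym}^d(M)\to M^{\otimes d},\qquad m_1\cdots m_d\mapsto\sum_{\tau\in S_d}m_{\tau(1)}\otimes\cdots\otimes m_{\tau(d)}.
$$
The latter is well defined because the sum is symmetric and multilinear in the $m_i$. Both maps are natural in $M$, and $\pi\sigma$ is multiplication by $d!$.

**Proposition 1.3.** *With $f$ and $g$ as in Lemma 1.2 and $\ker g\subset\ker f$, every $u\in L_g$ of degree $d\ge1$ satisfies $d!\operatorname{Sym}(f)(u)=0$.*

*Proof.* We have $g^{\otimes d}(\sigma u)=\sigma(\operatorname{Sym}(g)(u))=0$. By Lemma 1.2, $f^{\otimes d}(\sigma u)=0$. Applying $\pi$ gives $d!\operatorname{Sym}(f)(u)=0$. ∎

If $g$ is an embedding, the Proposition applies to every $f$. If moreover $R$ has no $\mathbb Z$-torsion, we may cancel $d!$ in the free module $\operatorname{Sym}^d(F)$. As $L_g$ is homogeneous and vanishes in degree $0$, we get $L_g\subset L_f$ for every $f$, that is, $\mathcal R(M)=\mathcal R(g)$. This proves the first case of Theorem 0.2, with no finiteness assumption on $R$ or $M$.

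For ideals there is no need to symmetrize.

**Theorem 1.4.** *For every ideal $I$ of every ring $R$, the natural map $\mathcal R(I)\to R[It]$ is bijective.*

*Proof.* Let $g:I\to R$ be the inclusion and $f$ any map from $I$ to a free module. Write an element of $L_g$ of degree $d\ge 1$ as $\pi w$. The projection $R^{\otimes d}\to\operatorname{Sym}^d(R)$ is an isomorphism, so $g^{\otimes d}(w)=0$. By Lemma 1.2, $f^{\otimes d}(w)=0$, and hence $\pi w\in L_f$. ∎

The general form of the theorem allows $g$ to have a kernel, and allows the hypothesis to vary with the prime. The *torsionless quotient* of $M$ is its image in $M^{**}$. A map $g$ to a free module is injective on this quotient when $\ker g=\ker(M\to M^{**})$. In that case $\ker g\subset\ker f$ for every map $f$ from $M$ to a free module, since the coordinates of $f$ belong to $M^*$.

**Theorem 1.5.** *Let $M$ be a finitely generated module over a Noetherian ring $R$, and let $g:M\to G$ be a map to a free module that is injective on the torsionless quotient. Assume that each $Q\in\operatorname{Ass}R$ satisfies at least one of the following:*

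1. *$R_Q$ has no $\mathbb Z$-torsion;*
2. *$R_Q$ is Gorenstein;*
3. *$M_Q$ is free.*

*Then the natural surjection $\mathcal R(M)\to\mathcal R(g)$ is bijective.*

*Proof.* Fix a map $f:M\to F$ to a free module and an element $u\in L_g$ of degree $d\ge1$. We have to show that $\operatorname{Sym}(f)(u)=0$, and we may take $F$ of finite rank because $M$ is finitely generated. Since $\operatorname{Sym}(F)$ is free and $R$ embeds in $\prod_{Q\in\operatorname{Ass}R}R_Q$, it suffices to check this at each $Q\in \operatorname{Ass}R$. Kernels, symmetric algebras and duals of finitely generated modules commute with localization. So we may assume that $(R,\mathfrak m)$ is local of depth $0$ and that one of (1)–(3) holds for $Q=\mathfrak m$.

In case (1), Proposition 1.3 gives the result. In the other two cases we find $h:G\to F$ with $f=hg$, so that $\operatorname{Sym}(f)(u)=\operatorname{Sym}(h)\operatorname{Sym}(g)(u)=0$.

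In case (2), $R$ is a Gorenstein local ring of depth $0$, hence self-injective. Thus $F$ is injective, and the well defined map $g(M)\to F$, $g(x)\mapsto f(x)$, extends to $G$.

In case (3), $M=M^{**}$ is free, so $g$ is injective. Choose $0\ne s\in R$ with $s\mathfrak m=0$. If $g(x)\in\mathfrak mG$, then $g(sx)=0$, so $sx=0$ and no coordinate of $x$ is a unit. Thus $g$ remains injective modulo $\mathfrak m$. Some minor of $g$ of size $\operatorname{rank}M$ is therefore a unit, so $g$ has a left inverse $p$. Take $h=fp$. ∎

The three hypotheses of Theorem 0.2 imply (1), (2) and (3), respectively, at every associated prime. That theorem is now proved.

## 2. Reductions and Analytic Spread

Without conditions (1)–(3), the kernel of $\mathcal R(M)\to\mathcal R(g)$ is still nilpotent, by Proposition 1.8 of Eisenbud, Huneke and Ulrich [2003]. The element $s$ used in case (3) gives a direct proof, together with a bound on the exponent.

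**Proposition 2.1.** *Let $R$ be a Noetherian ring whose nilradical $N$ satisfies $N^e=0$, and let $M$ be any $R$-module. If $g:M\to G$ is a map to a free module that is injective on the torsionless quotient, then the kernel $K$ of $\mathcal R(M)\to\mathcal R(g)$ satisfies $K^e=0$.*

*Proof.* Let $f:M\to F$ be a map to a free module, so that $\ker g\subset\ker f$, and let $u\in L_g$. We show that the coefficients of $\operatorname{Sym}(f)(u)$ lie in each minimal prime of $R$. Localizing at such a prime preserves the inclusion of kernels, so for this purpose we may assume that $(R,\mathfrak m,k)$ is Artinian local. Choose $s\ne0$ with $s\mathfrak m=0$. For $x\in M$,
$$
g(x)\in\mathfrak mG\ \Longrightarrow\ g(sx)=0\ \Longrightarrow\ sf(x)=0\ \Longrightarrow\ f(x)\in\mathfrak mF.
$$
Hence the map of vector spaces $k\otimes f$ factors through $k\otimes g$, and $\operatorname{Sym}(f)(u)$ vanishes modulo $\mathfrak m$.

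Over the original ring we conclude that $\operatorname{Sym}(f)(L_g)\subset N\operatorname{Sym}(F)$. Thus $L_g^e\subset L_f$ for every $f$. ∎

Now let $M$ be finitely generated. A submodule $U\subset M$ is a *reduction* if $\mathcal R(M)$ is integral over the subalgebra generated by the image of $U$. If $R$ is local with residue field $k$, the *analytic spread* of $M$ is $\dim k\otimes_R\mathcal R(M)$. Factoring out a nilpotent ideal affects neither integrality nor dimension. By Proposition 2.1, one may therefore replace $\mathcal R(M)$ by $\mathcal R(g)$ in both definitions.
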